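\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\scat}{sc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand\pcase[1]{\medskip\par\noindent\textbf{#1}}

\begin{document}
\title{Scattering Number and Hamilton-Connectivity of Cocomparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
Broersma, Fiala, Golovach, Kaiser, Paulusma and Proskurowski proved that an interval graph is $k$-Hamilton-connected exactly when its scattering number is at most $-(k+1)$. We prove that this equivalence holds for all cocomparability graphs and all $k\geq 0$. We also show that the scattering number of a cocomparability graph can be computed in polynomial time, with no bound on the dimension of the underlying order. Hence {\sc Hamilton Connectivity} is polynomial-time solvable on cocomparability graphs, which settles a problem left open by these authors.
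\end{abstract}

\section{Introduction}

If deleting a few vertices breaks a graph into many components, then the graph has no Hamilton cycle. The scattering number measures this obstruction, and on some graph classes it is the only obstruction. Broersma et al.~\cite{BFGKPP} showed that on interval graphs it also determines how many vertices can be deleted without destroying Hamilton-connectedness. They asked what happens on the larger class of cocomparability graphs, which includes all permutation graphs, trapezoid graphs and cographs. We first fix our terminology, and then review earlier work and state our results.

\subsection{Terminology}

Graphs are finite and simple, and $c(G)$ is the number of components of $G$. The \emph{scattering number} of a non-complete graph $G=(V,E)$ is
\[\scat(G)=\max\{c(G-S)-|S| : S\subset V,\ c(G-S)\geq 2\},\]
and a set attaining the maximum is a \emph{scattering set}. For complete graphs, $\scat(G)=-\infty$. A graph is \emph{Hamilton-connected} if every two vertices are the ends of a Hamilton path. It is \emph{$k$-Hamilton-connected} if it has this property after the deletion of any set of at most $k$ vertices. The {\sc Hamilton Connectivity} problem asks for the largest such $k$. A \emph{spanning $p$-stave} between $x$ and $y$ consists of $p$ internally disjoint $x$--$y$ paths that together cover $V$.

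A graph is a \emph{cocomparability graph} if there is a partial order $<$ on its vertices in which two vertices are incomparable exactly when they are adjacent. We fix such an order, which can be found in polynomial time~\cite{MS99}, and do not distinguish between an order and its graph. We write $\dn v=\{u:u<v\}$ and $\up v=\{u:u>v\}$. For sets, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$. A path is \emph{monotone} if none of its vertices is below an earlier one.

A \emph{layering} $\cL$ is a sequence $L_1<\dots<L_c$ of nonempty vertex sets, called \emph{layers}. It \emph{misses} the set $S=V\setminus\bigcup_i L_i$. With $n=|V|$, its \emph{weight} is
\[\wt(\cL)=c+\textstyle\sum_i|L_i|=n+c-|S|.\]
A vertex with no neighbor in a connected set is below all of that set or above all of it. Hence the components of $G-S$ form a layering, and for non-complete~$G$,
\begin{equation}\label{e-weight}
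n+\scat(G)=\max\{\wt(\cL):\cL\text{ has at least two layers}\}.
\end{equation}

\subsection{Known Results}

\noindent{\it Interval graphs.}
Keil~\cite{Ke85} solved {\sc Hamilton Cycle} in linear time. Hung and Chang~\cite{HC11} characterized hamiltonicity and the path cover number by the scattering number. Broersma et al.~\cite{BFGKPP} added the characterization of $k$-Hamilton-connectedness and computed the scattering number in linear time. Li and Wu~\cite{LW15} later characterized many further spanning connectedness properties of interval graphs by means of thick Hamiltonian vertex orderings.

\medskip\noindent{\it Cocomparability graphs.}
{\sc Hamilton Path} and {\sc Path Cover}~\cite{CDH13,DDKS92} and {\sc Hamilton Cycle}~\cite{DS94} are polynomial-time solvable. Deogun, Kratsch and Steiner~\cite{DKS97} showed that the scattering number governs path covers and Hamilton cycles. For cographs, Jung~\cite{Ju78} proved that Hamilton-connectedness is equivalent to $\scat(G)<0$. Kratsch, Kloks and M\"uller~\cite{KKM94} computed the scattering number in polynomial time when the order has bounded dimension. The complexity of {\sc Hamilton Connectivity} is listed as open in~\cite{BFGKPP}, and we know of no later solution.

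\subsection{Our Results}

We extend the main theorem of~\cite{BFGKPP}, for the whole range of $k$, to all cocomparability graphs. Parts (i) and (ii) below are the results of~\cite{DKS97}. Part (iii) is new.

\begin{theorem}\label{t-char}
Let $G$ be a non-complete cocomparability graph and let $k$ be an integer.
\begin{enumerate}[\quad(i)]
\item For $k\geq 1$, $\scat(G)\leq k$ if and only if $k$ or fewer disjoint paths cover $G$.
\item $\scat(G)\leq 0$ if and only if $G$ is hamiltonian.
\item For $k\leq -1$, $\scat(G)\leq k$ if and only if $G$ is $-(k+1)$-Hamilton-connected.
\end{enumerate}
\end{theorem}

We also compute the scattering number and a scattering set of any cocomparability graph in polynomial time (Corollary~\ref{c-scat}). By Theorem~\ref{t-char}, this solves {\sc Hamilton Connectivity} in polynomial time on this class.

Two remarks show the limits of these results. First, (iii) fails for chordal graphs and for circular-arc graphs. The net, a triangle with a pendant vertex at each corner, belongs to both classes. It has scattering number $1$ and no Hamilton path. Adding $j+2$ universal vertices gives a graph in both classes that has scattering number $-(j+1)$ and is not $j$-Hamilton-connected.

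Second, our algorithm does not run in linear time, and the problem contains bipartite matching. Given a bipartite graph with matching number $\nu$, add one new vertex to each side and turn both sides into cliques. The result is a cocomparability graph, and by K\H{o}nig's theorem its scattering number is $2-\nu$.

\subsection{Our Proof Method}

The use of spanning staves comes from~\cite{BFGKPP}, which builds on~\cite{Da93,Ke85}, and the use of paths that respect the order goes back to~\cite{DDKS92}. In an interval graph a stave can be built greedily, and its paths can be merged at a simplicial vertex. Neither step is available here. For instance, $K_{n,n}$ has a spanning $3$-stave for $n\geq 3$ but is not Hamilton-connected.

In Section~\ref{s-staves} we prove a path partition lemma by uncrossing extremal layerings. To choose the next edge of a path we delete edges for as long as possible, as in Rado's proof of Hall's theorem~\cite{Ra67}. The lemma yields a stave theorem, which shows that a linear program with the subtour constraints of~\cite{DFJ54} computes the scattering number. It also yields a Hamilton path between $s$ and $t$ whenever some vertex lies between them in the order. In Section~\ref{s-ham} we treat all other pairs by passing to auxiliary orders.

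\section{Spanning Staves and the Scattering Number}\label{s-staves}

A \emph{configuration} is a finite order $V$ with the following pairwise disjoint data:
\begin{itemize}
\item a maximal vertex $\omega$;
\item the set $B$ of all neighbors of $\omega$, called \emph{tails}, each of which must be maximal;
\item a set $A$ of minimal vertices, called \emph{heads};
\item up to two \emph{marks}, namely a \emph{sink} $s$ and a \emph{source} $t$.
\end{itemize}
Let $[s]$ be $1$ if the sink is present and $0$ otherwise, and define $[t]$ likewise. We require that $|A|+[t]=|B|+[s]$. If both marks are present, we also require a vertex $u$ with $s<u<t$. We put $U=V\setminus A$.

A \emph{tower} is a sequence $\cK=(K_0,\dots,K_r)$ with $r\geq1$ and $K_i<K_j$ for $i<j$, where $K_1,\dots,K_r$ are nonempty subsets of $U$ and $\omega\in K_r$. The layer $K_0$ may be empty. We put $W(\cK)=K_1\cup\dots\cup K_r$. A vertex of $K_i$ \emph{counts} if
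\begin{itemize}
\item it is not a mark; or
\item it is $s$, $i\geq 1$, and $K_i$ contains a vertex above $s$; or
\item it is $t$, and either $i=0$, or $i<r$ and $K_i$ contains a vertex below $t$.
\end{itemize}
The \emph{value} $\val(\cK)$ is $r$ plus the number of vertices that count. The tower $(\emptyset,U)$ has value $\opt=|U|+1-[t]$. The configuration is \emph{feasible} if no tower has a larger value, and then towers of value $\opt$ are called \emph{tight}.

Inserting a vertex into a layer never stops another vertex from counting. In particular:
\begin{equation}\label{e-center}
\text{a layer of a tight tower that contains $s$ and $t$ also contains $u$.}
\end{equation}
For towers $\cK$ and $\cK'$ we abbreviate $W=W(\cK)$ and $W'=W(\cK')$.

\begin{lemma}\label{l-uncross}
Let $\cK$ and $\cK'$ be tight towers of a feasible configuration with $K_0\cap W'=K'_0\cap W=\emptyset$. Then there are tight towers $\cX$ and $\cY$, using only vertices of $\cK$ and $\cK'$, such that
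\begin{enumerate}[\quad(i)]
\item $X_0=K_0\cap K'_0$, $X_1\supseteq K_1\cup K'_1$ and $W(\cX)\subseteq W\cup W'$;
\item every vertex of $W(\cY)$ lies in $W\cap W'$ or above a vertex of $W\cap W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the nonempty sets $K_i\cap K'_j$ with $i,j\geq 1$. No two of them have indices with $i<i'$ and $j>j'$. So we can list them as $C_1<\dots<C_k$, where $C_h=K_{i_h}\cap K'_{j_h}$ and both $i_h$ and $j_h$ are nondecreasing in $h$. Note that $\omega\in C_k$. Put $i_0=j_0=0$ and $C_0=K_0\cap K'_0$.

Let $q\geq 1$ be the least index such that $q=k$, or $i_{q+1}=i_q$, or $j_{q+1}=j_q$. If $q<k$, we may assume by symmetry that $j_{q+1}=j_q$. For $0\leq h<q$, call the layers $K_i$ with $i_h<i<i_{h+1}$ and $K'_j$ with $j_h<j<j_{h+1}$ \emph{gap layers}, and let $\Gamma_h$ be their union. A gap layer meets no layer of the other tower. Put $\Gamma_{-1}=\Gamma_q=\emptyset$ and
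\[Z_h=\Gamma_{h-1}\cup K_{i_h}\cup K'_{j_h}\cup\Gamma_h\qquad(0\leq h\leq q).\]
Then $Z_h<C_{h+1}$ and $C_h<Z_{h+1}$ for $h<q$. Form the sequences
\[\cX=(C_0,Z_1,C_2,\dots),\qquad \cY=(Z_0,C_1,Z_2,\dots)\]
up to index $q$. Continue the one that ends in $C_q$ by the layers of $\cK$ after $K_{i_q}$, and the one that ends in $Z_q$ by the layers of $\cK'$ after $K'_{j_q}$. If $q<k$, then $K_{i_q}<C_{q+1}\subseteq K'_{j_q}$, so $Z_q$ is below its continuation. Hence $\cX$ and $\cY$ are towers, and they satisfy (i) and (ii). By feasibility, it suffices to achieve $\val(\cX)+\val(\cY)\geq 2\opt$.

In passing from $\cK,\cK'$ to $\cX,\cY$, the total number of layers drops by the number of gap layers. Each vertex of a gap layer now occurs twice, and every other vertex occurs as often as before.

A gap layer $L\subseteq\Gamma_h$ causes no loss. If $s\in L$, then $s$ counts in $Z_{h+1}$, and if $t\in L$, then $t$ counts in $Z_h$. So if $L$ contains an unmarked vertex, it now contributes at least $|L|+1$. Otherwise $L$ is a single mark by~\eqref{e-center}, and it contributed only $1$ before.

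Now let a mark count in $K_{i_h}$ or $K'_{j_h}$, where $h\leq q$. Then it counts in $Z_h$, unless it is $t$, $h=q<k$, and $Z_q$ is a last layer. Thus each mark causes a loss of at most $1$, and it does so only in the following situations, where $1\leq h\leq q$ and $h<k$.
\begin{enumerate}[\quad(a)]
\item The sink $s$ counts in $K_{i_h}$ and in $K'_{j_h}$, but not in $C_h$.
\item The source $t$ counts in $K_{i_h}$ but is not a counting vertex of $C_h$, and either $t\in C_h$ or $h=q$.
\end{enumerate}
We repair the tower that has $C_h$ as a layer. Let $P$ and $N$ be the layers just before and just after $C_h$ in this tower.

Suppose that (a) occurs. By~\eqref{e-center} there are unmarked vertices $v\in K_{i_h}$ and $v'\in K'_{j_h}$ above $s$. They are not in $C_h$, so they are distinct, and they are above all layers before $C_h$. If $h=q$, then $v<N$, and we insert $v$ into $C_h$. If $h<q$, then $v,v'\notin N$ and $v,v'<C_{h+1}\subseteq N$, and we replace $C_h,N$ by the single layer $C_h\cup\{v,v'\}\cup N$. In both cases $s$ starts to count. No vertex stops counting, because $t\notin C_h$. The value rises by at least $2$, which covers the losses of both marks.

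Suppose that only (b) occurs. Choose an unmarked $v\in K_{i_h}$ below $t$, taking $v=u$ if $s\in K_{i_h}$. Since $t\in C_h$ or $h=q$, we have $v<t<N$. If some vertex of $C_h$ is equal to or below $v$, we replace $C_h$ by $C_h\cup\{v,t\}$. Otherwise $v,s\notin C_h$, and we replace $P,C_h$ by $P\cup C_h\cup\{v,t\}$, which loses one layer and gains $v$. In both cases $t$ starts to count and no vertex stops counting. The value rises by at least $1$.

In $\cX$ a repair has $h\geq 2$, so it preserves (i). After a repair of $\cY$, every vertex of $W(\cY)$ still lies in $C_1$ or above a vertex of $C_1$, so (ii) is preserved.\qed
\end{proof}

The next lemma finds an edge with which a path can safely begin.

\begin{lemma}\label{l-step}
Consider a feasible configuration with $A\neq\emptyset$ in which $t$, if present, is not minimal in $U$. Then some head $a$ has a neighbor $w$, minimal in $U$, such that every tight tower $\cK$ with $a\notin K_0$ has $w\in W(\cK)$.
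\end{lemma}

\begin{proof}
For a head $a$, let $N(a)$ be its set of neighbors in $U$. This is a down-set of $U$. If $w$ is maximal in $N(a)$, adding the relation $a<w$ gives another configuration, in which every old tower keeps its value. Add such relations for as long as feasibility can be maintained, and work in the resulting configuration.

It suffices to find a head $a$ with $|N(a)|=1$. Indeed, the vertex $w\in N(a)$ is then minimal in $U$. If a tight tower of the original configuration had $a\notin K_0$ and $w\notin W$, we could now insert $a$ into $K_0$, contradicting feasibility.

Each $N(a)$ is nonempty, since otherwise $(\{a\},U)$ has value $\opt+1$. Let $w$ be maximal in $N(a)$. Adding $a<w$ would create a tower of value greater than $\opt$. Removing $a$ from that tower gives a tight tower $\cK$ with
\begin{equation}\label{e-block}
a\notin K_0\quad\text{and}\quad N(a)\cap W=\{w\}.
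\end{equation}
Here $w\in K_1$, because $N(a)$ is a down-set.

We claim that $N(a)$ has only one maximal element. Suppose that $w\neq w'$ are maximal, with towers $\cK$ and $\cK'$ as in~\eqref{e-block}. A vertex of $K_0\cap W'$ would be below $w$, hence in $N(a)$, hence equal to $w'$. This is impossible, so $K_0\cap W'=\emptyset$, and likewise $K'_0\cap W=\emptyset$. Take $\cY$ from Lemma~\ref{l-uncross}. The down-set $N(a)$ avoids $W\cap W'$, so it avoids $W(\cY)$. Then $a$ can be inserted into $Y_0$, a contradiction.

Let $w_a$ be the maximal element of $N(a)$, and let $\cK^a$ be a tower as in~\eqref{e-block}. Assume that $|N(a)|\geq 2$ for every head $a$. Call a tight tower \emph{deficient} if some minimal vertex of $U$ lies outside $W$ and below a vertex of $K_1$. Every $\cK^a$ is deficient. Choose a deficient tower $\cK$ with as few heads in $K_0$ as possible.

Suppose that $K_0$ contains a head $b$, and put $\cK'=\cK^b$. Then $N(b)\cap W=\emptyset$. The vertices of $K'_0\cap U$ are below $w_b$ and so lie in $N(b)$. Hence $K'_0\cap W=\emptyset$.
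\begin{itemize}
\item If $K_0\cap W'\neq\emptyset$, then $K'_0<W$, so by feasibility every head in $K'_0$ is in $K_0$. As $b\notin K'_0$, the tower $\cK'$ contradicts the choice of $\cK$.
\item If $K_0\cap W'=\emptyset$, take $\cX$ from Lemma~\ref{l-uncross}. A minimal vertex of $U$ below $w_b$ lies outside $W\cup W'$, and $w_b\in X_1$. So $\cX$ is deficient. As $X_0\subseteq K_0\setminus\{b\}$, this again contradicts the choice of $\cK$.
\end{itemize}

Thus $K_0\subseteq U$. If $K_0\neq\emptyset$, let $L$ be the down-set of $U$ generated by $K_0$. Then $(\emptyset,L,K_1,\dots,K_r)$ has value greater than $\opt$; note that if $t\in K_0$, then $L$ contains a vertex below $t$. So $K_0=\emptyset$. Now the minimal vertex that makes $\cK$ deficient can be inserted into $K_1$. It is not $t$ and it has a vertex above it there, so it counts. This contradicts feasibility.\qed
\end{proof}

\begin{lemma}\label{l-paths}
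In a feasible configuration, $V\setminus\{\omega\}$ can be partitioned into monotone paths whose first vertices are exactly the heads and the source, and whose last vertices are exactly the tails and the sink.
\end{lemma}

\begin{proof}
We use induction on $|U|$. To \emph{promote} a minimal vertex $w$ of $U$ means to make it a head and to delete all relations $a<w$ with $a\in A$. The edges so created join two heads, so the paths obtained by induction do not use them.

If $t$ is minimal in $U$, then there is no sink. Promote $t$ and remove its mark. This leaves $\opt$ unchanged, and every new tower is an old tower of the same value. So induction applies. Assume from now on that $t$ is absent or not minimal in $U$.

Suppose that $A=\emptyset$. If $R=U\setminus(B\cup\{\omega\})$ is nonempty, then $(\emptyset,R,\{\omega\})$ has value at least $2+|U|-|B|-[s]=\opt+1$. Hence $R=\emptyset$. Then there are no marks, so $B=\emptyset$ and there is nothing to cover.

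Otherwise take $a$ and $w$ from Lemma~\ref{l-step}; note that $w\neq\omega$ and $w\neq t$. If $w$ is a tail or the sink, delete $a$ and $w$ and use $aw$ as one of the paths. If not, delete $a$, promote $w$, and later put $a$ in front of the path that starts at $w$. In both cases $\opt$ drops by $1$. Every new tower is an old tower of the same value with $a\notin K_0$ and $w\notin W$, so it was not tight. Hence the new configuration is feasible, and induction applies.\qed
\end{proof}

We apply Lemma~\ref{l-paths} through the following construction. Let $Q$ be an order with a minimal vertex $x$ and a maximal vertex $y\neq x$, and let $p\geq 2$. Replace $x$ by $p$ pairwise adjacent copies, which are the heads. Replace $y$ by $p$ pairwise adjacent copies, which are the tails. Add $\omega$ above all vertices except the tails. There will be either no marks or both marks, chosen outside $\{x,y\}$.

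To check feasibility, it suffices to consider towers $\cK$ that contain all copies of $x$ or none, and likewise for $y$. Copies of $x$ can lie only in $K_0$, and copies of $y$ only in $K_r$. Delete $\omega$, identify the copies and discard empty layers. This gives a layering of $Q$, say with $c$ layers and missing $S$. Put $\varepsilon=|S\cap\{x,y\}|$, and let $\pi$ be the number of marks in $\cK$ that do not count. We have $r\leq c-1+\varepsilon$, and $\cK$ contains $|U|+p-|S|-(p-1)\varepsilon$ vertices. Therefore
\begin{equation}\label{e-project}
\val(\cK)-(|U|+1)\;\leq\; c-|S|+(p-2)(1-\varepsilon)-\pi .
\end{equation}
Moreover, $c\leq 1$ implies $\varepsilon\geq 1$.

\begin{theorem}\label{t-stave}
Let $G$ be a non-complete cocomparability graph and let $p\geq 2$. Then $\scat(G)\leq 2-p$ if and only if $G$ has a spanning $p$-stave between $x$ and $y$ for every minimal $x$ and maximal $y$ with $x<y$. In that case the paths can be chosen monotone.
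\end{theorem}

\begin{proof}
Let $\scat(G)\leq 2-p$, and use the construction without marks. The right-hand side of~\eqref{e-project} is at most $0$: for $c\geq 2$ because $c-|S|\leq 2-p$, and for $c\leq 1$ because $|S|\geq\varepsilon\geq1$. Lemma~\ref{l-paths} gives the stave.

Conversely, let $L_1<\dots<L_c$ attain the maximum in~\eqref{e-weight}, and let it miss $S$. Then $L_1$ contains every vertex below one of its vertices, so it contains a minimal vertex $x$. Similarly $L_c$ contains a maximal vertex $y$. In a spanning $p$-stave between $x$ and $y$, at least $p$ edges leave each of $L_1$ and $L_c$, and at least two edges leave every other layer. All these edges end in $S$, whose vertices have degree $2$ in the stave. Thus
\begin{equation}\label{e-count}
2|S|\geq 2p+2(c-2),
\end{equation}
that is, $\scat(G)=c-|S|\leq 2-p$.\qed
\end{proof}

The case $p=2$ gives Theorem~\ref{t-char}(ii), and adding $k$ universal vertices then gives Theorem~\ref{t-char}(i).

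\begin{corollary}\label{c-scat}
The scattering number and a scattering set of a non-complete cocomparability graph can be computed in polynomial time.
\end{corollary}

\begin{proof}
Adding a universal vertex lowers the scattering number by $1$, so we may assume that $\scat(G)\leq 0$. Let $\delta(X)$ be the set of edges leaving $X$. For a minimal $x$ and a maximal $y$ with $x<y$, let $p(x,y)$ be the largest real $p$ for which some $z\in\mathbb{R}^E_{\geq 0}$ satisfies
\[
\begin{array}{ll}
z(\delta(v))=2 &\text{for all } v\in V\setminus\{x,y\},\\
z(\delta(X))\geq 2 &\text{for all nonempty } X\subseteq V\setminus\{x,y\},\\
z(\delta(X))\geq p\quad &\text{for all } X \text{ with } x\in X \text{ and } y\notin X.
\end{array}
\]
The constraints can be separated by minimum cut computations, so $p(x,y)$ can be computed in polynomial time~\cite{GLS81}. By Theorem~\ref{t-stave}, $p(x,y)\geq 2-\scat(G)$ for every such pair. For the pair chosen in the second half of that proof, the derivation of~\eqref{e-count} applies equally to $z$, and gives $p(x,y)\leq 2-\scat(G)$. Hence
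\[\scat(G)=2-\min_{x,y}p(x,y).\]

A vertex $v$ belongs to some scattering set if and only if $\scat(G-v)=\scat(G)+1$. Delete such vertices one at a time until none remains. The deleted vertices form a scattering set.\qed
\end{proof}

\section{Hamilton-connectivity}\label{s-ham}

We first apply the construction with both marks. Let $Q$ be an order on $n$ vertices with $s<u<t$. Let $x$ be a minimal and $y$ a maximal vertex, distinct from each other and from $s$ and $t$. In a layering of $Q$:
\begin{itemize}
\item $s$ is \emph{weak} if its layer contains $x$, or if its layer is not the last one and contains no vertex above $s$;
\item $t$ is \emph{weak} if its layer contains $y$, or if its layer is not the first one and contains no vertex below $t$.
\end{itemize}
The \emph{reduced weight} of a layering is its weight minus the number of weak marks in its layers.

\begin{lemma}\label{l-far}
If every layering of $Q$ with at least two layers has reduced weight at most $n-1$, then $Q$ has a Hamilton path between $s$ and $t$.
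\end{lemma}

\begin{proof}
Use the construction with $p=2$, sink $s$ and source $t$. Now $\opt=|U|$, so by~\eqref{e-project} it suffices to show that $c-|S|-\pi\leq -1$. Weak marks do not count in the tower, so for $c\geq 2$ this follows from the hypothesis. For $c\leq 1$ it is clear unless $S=\{x\}$ or $S=\{y\}$. In the first case $t\in K_r$, and in the second $s\in K_0$. In either case $\pi\geq 1$.

Lemma~\ref{l-paths} gives three monotone paths. The one that starts at $t$ cannot end at $s$, since $s<t$. So they run from $x$ to $s$, from $x$ to $y$, and from $t$ to $y$. Their union is the required path.\qed
\end{proof}

The following facts are obtained by counting the subpaths that remain when $S$ is deleted, each of which lies within one layer.

\begin{lemma}\label{l-count}
Let a layering with $c$ layers miss a nonempty set $S$.
\begin{enumerate}[\quad(i)]
\item A Hamilton cycle has at most $|S|-c$ edges with both ends in $S$.
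\item If $|S|=c\geq 2$, then a Hamilton cycle traverses each layer in one subpath, and the two cycle neighbors of any vertex of $S$ lie in distinct layers.
\item If $|S|=c-1$, then both ends of any Hamilton path lie in layers.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{t-ham}
Let $k\geq 0$. A non-complete cocomparability graph $G$ is $k$-Hamilton-connected if and only if $\scat(G)\leq-(k+1)$.
\end{theorem}

\begin{proof}
Necessity holds in every graph: its proof in~\cite[Section~3]{BFGKPP} does not use the interval structure. For sufficiency, note that $\scat(G-X)\leq\scat(G)+|X|$, so it is enough to treat $k=0$.

Let $\scat(G)\leq-1$. Then $G$ is $3$-connected, $n\geq 5$, and
\begin{equation}\label{e-bound}
\text{every layering of $G$ with at least two layers has weight at most $n-1$.}
\end{equation}
Fix distinct vertices $s$ and $t$. Put $V^\circ=V\setminus\{s,t\}$ and $G^\circ=G[V^\circ]$, and let
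\[D=(\dn s\cup\dn t)\cap V^\circ,\qquad T=(\up s\cup\up t)\cap V^\circ .\]
We look for a Hamilton path between $s$ and $t$.

\pcase{Case 1:} $D=\emptyset$ or $T=\emptyset$.
By reversing the order, assume that $D=\emptyset$. Add a new vertex below all of $V^\circ$ and adjacent to $s$ and $t$. After the deletion of a set $S$, it forms a component of its own only if $s,t\in S$, and then $c(G-S)\leq|S|-1$. So the new graph has scattering number at most $0$. By Theorem~\ref{t-stave} it has a Hamilton cycle, from which we delete the new vertex.

\pcase{Case 2:} some vertex lies between $s$ and $t$, say $s<u<t$.
A connected cocomparability graph on at least two vertices has two minimal and two maximal vertices. So we can choose a minimal $x\neq s$, and then a maximal vertex $y\neq t$ of the connected graph $G-x$. By~\eqref{e-bound}, Lemma~\ref{l-far} applies.

\pcase{Case 3:} $G^\circ$ is hamiltonian, and Cases 1 and 2 do not apply.
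Then $D$ and $T$ are nonempty and disjoint. Call an edge \emph{good} if one end is adjacent to $s$ and the other to $t$. A Hamilton cycle of $G^\circ$ through a good edge gives the required path.

Every edge between $D$ and $T$ is good. Indeed, if its end in $D$ is below $s$, say, then its end in $T$ is above $t$; the former is then adjacent to $t$ and the latter to $s$. So we may assume that $G^\circ$ has a Hamilton cycle with no such edge. Add all relations $D<T$ to the order on $V^\circ$. The resulting spanning subgraph $H$ of $G^\circ$ is hamiltonian, so it has at least two vertices outside $D\cup T$.

Put $D_0=\dn s\cap\dn t$. For a down-set $F$ with $D_0\subseteq F\subseteq D$, let $H_F$ be $H$ together with a new vertex $\mu$ such that $\dn\mu=F$ and $\up\mu=T$. If $H_F$ is not hamiltonian, then by Theorem~\ref{t-stave} it has a layering with at least two layers and more layers than missed vertices. As $H$ is hamiltonian, $\{\mu\}$ must be one of the layers, so the neighbors of $\mu$ are missed. There are at least two of them. Deleting $\mu$ gives the following.
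\begin{enumerate}[$(\ast)$]
\item $H$ has a layering with $c\geq 2$ layers that misses exactly $c$ vertices, and that consists of \emph{lower} layers contained in $F$ followed by \emph{upper} layers contained in $T$.
\end{enumerate}

We claim that $H_{D_0}$ is hamiltonian. Otherwise, since $D_0<T$ holds already in $G$, the layering in $(\ast)$ is a layering of $G$ of weight $n-2$. If it has no upper layer, append the layer $\{s,t\}$. If it has one, let $R$ be the first. If $s<R$ or $t<R$, insert that vertex as a new layer before $R$. In the remaining case $R$ contains a vertex above $s$ and a vertex above $t$, and we insert both $s$ and $t$ into $R$. Each outcome contradicts~\eqref{e-bound}.

Choose $F$ maximal such that $H_F$ is hamiltonian. By Theorem~\ref{t-stave}, $H_F$ has a spanning $2$-stave of monotone paths from a minimal vertex in $D$ to a maximal vertex in $T$. Let $e$ and $f$ be the predecessor and the successor of $\mu$ on its path. Every neighbor of $\mu$ is adjacent in $G$ to $s$ or $t$, and to both if it lies outside $D$. So if $e\notin D$ or $f\notin D$, deleting $\mu$ gives a Hamilton path of $G^\circ$ that extends to the required path. Assume therefore that $e,f\in D\setminus F$.

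Let $w$ be minimal in $D\setminus F$, and take a layering as in $(\ast)$ for $F\cup\{w\}$. As $H_F$ is hamiltonian, $w$ lies in a lower layer. As $F$ is a down-set, this is the last lower layer. Insert $\mu$ into it. We obtain a layering of $H_F$ to which Lemma~\ref{l-count}(ii) applies.

Suppose that a missed vertex $z\in D$ comes after $\mu$ on its path and directly follows $\mu$ or $w$. The successor of $z$ lies in a layer other than that of $\mu$. It is not in $T$, because it is adjacent to $z\in D$. So it lies in $F$ and is below $\mu$, contradicting monotonicity. Hence there is no such $z$.

The only neighbor of $\mu$ in a layer is $w$, so it follows that $f=w$. The successor $g$ of $w$ is not in $F$, by monotonicity, and not in $T$, since $w\in D$. Thus $g$ is missed, and so $g\notin D$. Hence $wg$ is a good edge. Finally, $e$ is not below $w$ by the choice of $w$, and not above $w$ by monotonicity. Replacing $e\mu w$ by the edge $ew$ gives a Hamilton cycle of $G^\circ$ through $wg$.

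\pcase{Case 4:} $G^\circ$ is not hamiltonian.
Call a layering of $G^\circ$ \emph{critical} if it has at least two layers and weight $n-1$, that is, if it has one more layer than it has missed vertices. By Theorem~\ref{t-stave} and~\eqref{e-bound}, critical layerings exist. We fix one, $\cL=(L_1,\dots,L_c)$, and write $\lambda(v)$ for the index of the layer containing $v$.

Both $G-t$ and $G-s$ have scattering number at most $0$, so they have Hamilton cycles, say $C$ and $C'$ respectively. Let $a,b$ be the neighbors of $s$ on $C$, and let $a',b'$ be the neighbors of $t$ on $C'$. By Lemma~\ref{l-count}(ii), in every critical layering $a$ and $b$ lie in distinct layers, and so do $a'$ and $b'$. Name them so that $a<b$ and $a'<b'$.

If $a$ or $b$ is adjacent to $t$, then $C$ gives the required path. If $a'$ or $b'$ is adjacent to $s$, then $C'$ does. So assume that $a,b$ are comparable with $t$ and that $a',b'$ are comparable with $s$. Up to reversing the order, either $b<t$ or $a<t<b$.

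\pcase{Case 4a:} $b<t$.
Since $a'$ is adjacent to $t$, it is not below $b$. So $\lambda(a')\geq\lambda(b)>\lambda(a)$, and $a'>a$. As $a$ is not below $s$, we get $s<a'<b'$.

Let $u\geq b$ be maximal in $\dn t\cap V^\circ$. Extend the order on $V^\circ$ to an order $Q$ by two new vertices $\sigma<\tau$. Within $V^\circ$ we set
\[
\dn\sigma=\dn s\cap\dn u,\quad \up\sigma=\up s\cup\{u\}\cup\up u,\quad
\dn\tau=\dn t,\quad \up\tau=\up s\cap\up t .
\]
This relation is transitive and $\sigma<u<\tau$. Also, $a$ is adjacent to $\sigma$ and $b'$ is adjacent to $\tau$. Choose $x\leq a$ minimal and $y\geq b'$ maximal in $V^\circ$. They are minimal and maximal in $Q$. We claim that Lemma~\ref{l-far} applies with sink $\sigma$ and source $\tau$.

Suppose not. Among the layerings of $Q$ with at least two layers, let $\cM=(M_1,M_2,\dots)$ have maximum reduced weight, which is at least $n$. Let $\cM^\circ$ be obtained by deleting $\sigma$, $\tau$ and any layer that becomes empty. If $\sigma$ is in the last layer, or $\tau$ is in the first, or both are in one layer, then by maximality that layer contains $u$. Call a mark \emph{useful} if it forms a layer by itself, or if it lies in a layer and is not weak. It follows that the reduced weight of $\cM$ equals $\wt(\cM^\circ)$ plus the number of useful marks. It also follows that a useful mark that is not alone in its layer shares it with a vertex above it (for $\sigma$) or below it (for $\tau$). By~\eqref{e-bound}, $\wt(\cM^\circ)\in\{n-1,n-2\}$.

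First let $\wt(\cM^\circ)=n-1$. Neither mark is comparable with all of $V^\circ$, so $\cM^\circ$ has at least two layers and is critical. If $\tau$ were in a layer, replacing it by $t$ and deleting $\sigma$ would contradict~\eqref{e-bound}. So $\sigma$ is useful. The layers before that of $\sigma$ are below $s$ and contain neither $a$ nor $b$. If $\sigma$ is alone in its layer, then $a$ lies in no layer. Otherwise its layer contains a vertex $w$ with $w>s$ or $w\geq u\geq b$, so the later layers contain neither $a$ nor $b$. Either way, $a$ and $b$ do not lie in distinct layers of $\cM^\circ$, a contradiction.

Now let $\wt(\cM^\circ)=n-2$. Both marks are useful, say $\sigma\in M_i$ and $\tau\in M_j$ with $i\leq j$. We construct a layering of $G$ of weight $n$ with at least two layers, contradicting~\eqref{e-bound}. If $M_j=\{\tau\}$, replace $\tau$ by $t$ and delete $\sigma$. If $i=j$, replace $\sigma,\tau$ by $s,t$. In the remaining case $i<j$, and $M_j$ contains a vertex of $\dn t\cap V^\circ$. By the maximality of $u$, no earlier layer contains a vertex $w\geq u$.
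\begin{itemize}
\item If $M_i\neq\{\sigma\}$, then $M_i$ contains a vertex $w$ with $s<w<t$. Replace $\sigma,\tau$ by $s,t$.
\item If $M_i=\{\sigma\}$ and $s<M_{i+1}\setminus\{\tau\}$, replace $\sigma$ by $s$ and delete $\tau$.
\item Otherwise $M_i=\{\sigma\}$ and $M_{i+1}$ contains a vertex $w\geq u$, so $j=i+1$. Delete $M_i$ and replace $\tau$ by both $s$ and $t$. At least two layers remain. Indeed, if $\cM=(\{\sigma\},M_2)$, then $M_2$ misses only one vertex of $V^\circ$, which must be $a$. Then $y\in M_2$, and $\tau$ would not be useful.
\end{itemize}
This proves the claim.

Lemma~\ref{l-far} now gives a Hamilton path of $G^\circ$ from a neighbor $e$ of $\sigma$ to a neighbor $f$ of $\tau$. By Lemma~\ref{l-count}(iii), $e$ and $f$ lie in layers of $\cL$. The vertex $e$ is not above $s$. If $e<s$, then $\lambda(e)\leq\lambda(a)$, so $e<b\leq u$ and $e<\sigma$, a contradiction. The vertex $f$ is not below $t$. If $f>t$, then $\lambda(f)\geq\lambda(b')$, so $f>a'>s$ and $f>\tau$, a contradiction. Hence $se$ and $ft$ are edges, and we are done.

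\pcase{Case 4b:} $a<t<b$.
Since $a'$ and $b'$ are adjacent to $t$, we have $\lambda(a)\leq\lambda(a')<\lambda(b')\leq\lambda(b)$. So $a'<b$ and $a<b'$, which forces $a'<s<b'$. Since $a$ and $b$ are adjacent to $s$, it follows that
\[\lambda(a)=\lambda(a')=:i\qquad\text{and}\qquad\lambda(b)=\lambda(b')=:j .\]
The same argument shows that in every critical layering $a,a'$ share a layer and $b,b'$ share a later one. The layers of $\cL$ before $L_i$ are below both $s$ and $t$, and those after $L_j$ are above both.

Suppose that $j=i+1$. Merging $L_i$, $L_j$ and $\{s,t\}$ gives weight $n$, so $c=2$ by~\eqref{e-bound}. Thus $\cL$ misses a single vertex $z$ of $G^\circ$. Follow $C$ from $s$ through $L_1$ to $z$, and then follow $C'$ from $z$ through $L_2$ to $t$. This is the required path.

Suppose that $j\geq i+2$. Put $W=L_1\cup\dots\cup L_c$. Add to $G^\circ$ a vertex $\mu$ for which $\dn\mu$ is the down-set generated by $W\cap\dn s$, and $\up\mu$ is the up-set generated by $W\cap\up t$. We have $\dn\mu<L_{i+1}<\up\mu$, so this defines an order, with graph $H$, say.

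We claim that $H$ is hamiltonian. Otherwise it has a layering with at least two layers and weight at least $n$. By~\eqref{e-bound}, $\mu$ lies in a layer.
\begin{itemize}
\item If $\mu$ is not alone in its layer, deleting it leaves a critical layering. The layers before that of $\mu$ are below $s$ and do not contain $a$. The layers after it are above $t$ and do not contain $b'$. But $a$ lies in an earlier layer than $b'$, a contradiction.
\item If $\mu$ is alone, deleting it leaves a layering with some number $d$ of layers, all contained in $\dn\mu\cup\up\mu$, that misses at most $d+1$ vertices of $G-t$. It misses $s$ and $a$. It also misses every vertex of $L_{i+1}$ together with all its neighbors. So $C$ has at least two edges with both ends missed, contradicting Lemma~\ref{l-count}(i).
\end{itemize}

By Lemma~\ref{l-count}(ii), the neighbors $e,f$ of $\mu$ on a Hamilton cycle of $H$ lie in distinct layers of $\cL$, and we may name them so that $i\leq\lambda(e)<\lambda(f)\leq j$. As $e$ is adjacent to $\mu$, it is not below $s$. As $e<b$, it is not above $s$. Similarly, $f$ is not above $t$, and it is not below $t$ because $f>a'$. So $se$ and $ft$ are edges, and we obtain the required path. This completes the proof of Theorem~\ref{t-ham}, and hence of Theorem~\ref{t-char}.\qed
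\end{proof}

\section{Future Work}

Corollary~\ref{c-scat} relies on linear programming. Is there a combinatorial algorithm, ideally one as fast as bipartite matching? Can the scattering number of a permutation graph be computed in linear time?

We have not solved Damaschke's problem~\cite{Da93} of deciding whether a Hamilton path joins two given vertices of an interval graph. On cocomparability graphs, Theorem~\ref{t-char} and Corollary~\ref{c-scat} reduce this problem to graphs with scattering number $0$ or $1$.

Finally, the net shows that Theorem~\ref{t-char} does not extend to chordal or circular-arc graphs. The net contains an asteroidal triple, whereas cocomparability graphs do not. Does the theorem hold for all graphs without an asteroidal triple?

\end{document}
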